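\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{conjecture}{Conjecture}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Almost all networks from shortest distances,\\ up to a nearly quadratic number of reticulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shortest distances between leaves determine level-$1$ phylogenetic networks, but there are counterexamples at every higher level. We show that such counterexamples are rare until the number of reticulations is nearly quadratic in the number of leaves. Consider the unrooted binary networks with $n$ leaves and $r$ reticulations. For suitable constants $c_1,c_2>0$, if $r\le c_1n^2/\log^2 n$, then almost every such network is the only binary network, of any size and level, with its shortest distance matrix. If $r\ge c_2n^2\log\log n/\log^2 n$, then almost every such network shares its matrix with another network of the same size. We also give a deterministic local condition that guarantees reconstructibility at any level.
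\end{abstract}

\section{Introduction}

Distance-based methods in phylogenetics rest on the fact that a tree is determined by the distances between its leaves \citep{HY,Bun}. Histories that include hybridization or gene transfer are described by networks, and it is a basic problem to decide how much of this fact survives. We call a network \emph{reconstructible} if no other network has the same shortest distances between leaves.

For rooted networks, there are positive results for tree-child and normal networks, using various kinds of distances \citep{BS,BHMS}. For unrooted, unweighted, binary networks, which are our subject, \citet{IMM} proved reconstructibility within the level-$1$ networks and gave counterexamples at each higher level. \citet{H+} characterized the reconstructible level-$2$ networks, and showed that longest distances remove the remaining ambiguity at that level. They also proved reconstructibility, at any level, when each side of the generator carries a leaf. For a network with $n$ leaves and $r$ reticulations, this hypothesis forces $r\le n/3+1$.

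These results leave open whether the counterexamples are typical, and how much reticulation a distance matrix can encode. We answer both questions, the second up to a factor of order $\log\log n$.
\begin{enumerate}
\item A network is reconstructible if its short cycles are far apart compared with the size of its leafless regions (Theorem~\ref{thm:local}).
\item If $r\le c_1n^2/\log^2n$, then almost all networks with $n$ leaves and $r$ reticulations are reconstructible (Theorem~\ref{thm:main}).
\item If $r\ge c_2n^2\log\log n/\log^2n$, then almost none are, even when $r$ is known (Theorem~\ref{thm:lower}).
\end{enumerate}
In the first two results, the competing network is arbitrary. It may have any size and level, and need not look random. At the upper end of the second result, a network with $k$ internal vertices is determined by only $O(\sqrt k\log k)$ leaves.

The closest probabilistic work is that of \citet{AHK}, on sparse Erd\H{o}s--R\'enyi graphs with $k$ vertices of which only some are observed. From shortest paths between about $k^{5/6}$ observed vertices they recover the graph approximately. For exact recovery they use about $k^{11/12}$ vertices and second shortest paths as well, and they prove that about $k^{1/2}$ vertices are necessary. Their model has unknown edge weights and their algorithms are efficient, so their results and ours are not formally comparable. In our setting the exponent $1/2$ is attained, with exact recovery from shortest distances alone. Deterministic results in the same spirit are known for certain planar graphs with distances measured on the boundary \citep{Has}.

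The proof compares the sizes of spheres. If the ball around a leaf $x$ is a tree, then no binary network with the same matrix has a larger sphere around $x$. On the other hand, each vertex of that sphere can only lie on shortest paths from $x$ to leaves that are close to one another. We show that the true sphere is the only economical way of serving all leaves. The spheres of the two networks therefore correspond, and these correspondences glue to an isomorphism.

\paragraph{Structure of the paper}
Section~\ref{sec:prelim} contains definitions and the random model. In Section~\ref{sec:spheres} we turn the comparison of spheres into a deterministic criterion and deduce Theorem~\ref{thm:local}. In Section~\ref{sec:random} we verify the criterion for random networks (Theorem~\ref{thm:main}). Section~\ref{sec:lower} proves the converse (Theorem~\ref{thm:lower}), and Section~\ref{sec:disc} discusses what remains open. A counting lemma is proved in the appendix.

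\section{Preliminaries}\label{sec:prelim}

A \emph{network} is a finite connected simple graph with at least two leaves, in which the leaves have distinct labels and all other vertices have degree $3$. Isomorphisms preserve labels. The \emph{reticulation number} of a network with vertex set $V$ and edge set $E$ is $r=|E|-|V|+1$, and its \emph{level} is the largest value of this quantity over its biconnected components. Let $\N(n,r)$ be the set of isomorphism classes of networks with leaves $1,\dots,n$ and reticulation number $r$.

\subsection{Distances}

Every edge has length $1$. Paths do not repeat vertices, a \emph{geodesic} is a shortest path, and $d(u,v)$ is the length of a geodesic from $u$ to $v$. The \emph{sphere} $S_i(v)$ is the set of vertices at distance $i$ from $v$. The \emph{ball} $B_i(v)$ is the subgraph induced by the vertices at distance at most $i$ from $v$. Logarithms are to base $2$.

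A network $N$ is \emph{reconstructible} if every network with the same leaves and the same distances between leaves is isomorphic to $N$.\footnote{\citet{H+} consider only networks whose cut-edges induce distinct splits of the leaves. A network outside that class has an edge whose removal changes no distance between leaves, and inserting a leafless blob into this edge shows that it is not reconstructible in our sense. Hence Theorem~\ref{thm:main} also holds within their class.}

\subsection{Cores}

A \emph{core} on $X$ is a finite connected simple graph in which the vertices of $X$, called \emph{terminals}, have degree $2$, and the other vertices, called \emph{cubic}, have degree $3$. Repeatedly deleting vertices of degree $1$ from a network $N$ with $r\ge1$ gives the \emph{core of $N$}. It has $k=2r-2$ cubic vertices, and $N$ is recovered by attaching a rooted binary tree to each terminal. For $r\ge2$, suppressing the terminals gives a cubic multigraph $\Gamma$, the \emph{generator}, whose $3k/2$ edges are called \emph{sides}.

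A core $G$ on $X$ is \emph{rigid} if every core on $X$ with the same distances between terminals is isomorphic to $G$ by a map fixing $X$ pointwise.

\begin{lemma}\label{lem:core}
If the core of $N$ is rigid and has at least three terminals, then $N$ is reconstructible. Every network with $r\le1$ is reconstructible.
\end{lemma}
\begin{proof}
We use the cherry reduction of \citet{IMM} and \citet{H+}. Two leaves share a neighbor exactly when their distance is $2$. Deleting them makes this neighbor a leaf, whose distances are those of either deleted leaf minus $1$. So we can apply the same reductions to $N$ and to any network with the same matrix, until none is possible. A tree is reduced to a single edge, and then so is its competitor. Otherwise, deleting the remaining leaves gives the two cores, in which the distances between terminals are the remaining leaf distances minus $2$. An isomorphism of the cores extends to the networks. If $r=1$, the core is a cycle of terminals, which is clearly rigid.
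\end{proof}

\subsection{Random networks}

An event holds \emph{a.a.s.}\ if its probability tends to $1$. We use the inequalities of Chernoff and Azuma \citep[Chapter~2]{JLR}.

Give each of $k$ vertices three half-edges, and pair the half-edges uniformly at random to obtain a cubic multigraph $\Gamma$. For even $k\ge4$, the probability that $\Gamma$ is simple and connected is at least a positive constant \citep[see][]{Wor}. Now insert $\nu$ labelled terminals one at a time, each subdividing a uniformly random edge of the current graph. Call the result $G(k,\nu)$. All arrangements of the terminals along the sides are equally likely. In particular, the numbers of terminals on the sides form a uniformly random composition of $\nu$ into $3k/2$ non-negative parts.

\begin{lemma}\label{lem:model}
Let $n\to\infty$, let $r\ge2$ be constant or tend to infinity, and put $k=2r-2$. Up to an error $o(1)$ in total variation, the core of a uniformly random member of $\N(n,r)$ is obtained by choosing a random number $\nu\le n$, and then taking $G(k,\nu)$ conditioned on being simple and connected. Moreover, $\nu\to\infty$ in probability, and a.a.s.\ $\nu\ge\min\{n,k\}/8$.
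\end{lemma}

The proof is in the appendix. The conditioning event has probability bounded away from $0$, so a.a.s.\ statements about $G(k,\nu)$ transfer to random networks.

\section{Reconstructibility from spheres}\label{sec:spheres}

\subsection{A criterion for rigidity}

Let $G$ be a core on $X$. Fix a real number $s>0$ and integers $R\ge1$ and $a>b\ge c\ge0$. Our first hypothesis is the following.
\begin{enumerate}[label=(H\arabic*)]
\item Every ball of radius $a+1$ contains at most one cycle.
\end{enumerate}

For a cubic vertex $v$, let $C_v$ be the cycle of $B_a(v)$, if there is one. An edge $e=vv'$ is \emph{free} at $v$ if it is neither on $C_v$ nor the first edge of the path in $B_a(v)$ from $v$ to $C_v$. It is \emph{open} at $v$ if it is free or on $C_v$. Either $v$ has at least two free edges, or $v$ lies on $C_v$ and its third edge is free. In both cases $v$ has at least two open edges.

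For an open edge $e=vv'$, the \emph{cone} $\Lambda(v,e)$ is the component containing $v'$ after $e$ and the edges of $C_v$ are deleted from $B_a(v)$. The cone is a tree not containing $v$. Any path in $B_a(v)$ from the cone to $v$ or to $C_v$ contains $v'$, and it contains $v$ if $e$ is free.

A terminal $x$ \emph{surveys radius $i$}, where $0\le i\le R+1$, if $B_{i+b}(x)$ has at most one cycle and that cycle is at distance at least $i-1$ from $x$. We then also say that $x$ surveys each vertex of $S_i(x)$.

\begin{observation}\label{obs:survey}
Assume (H1). Every terminal surveys radius $1$. If $x$ surveys radius $i$, then:
\begin{enumerate}[label=(\roman*)]
\item $x$ surveys every smaller radius;
\item for $1\le j\le i$, each vertex of $S_j(x)$ has exactly one neighbor in $S_{j-1}(x)$, and if $j<i$ its other neighbors are in $S_{j+1}(x)$;
\item if a cubic vertex $v\in S_i(x)$ is on the cycle of $B_{i+b}(x)$, then that cycle is $C_v$.
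\end{enumerate}
\end{observation}

Indeed, a failure of (ii) gives a cycle in $B_i(x)$ within distance $i-2$ of $x$. In (iii), the cycle has length at most $2b+3$, and so lies in $B_{b+1}(v)$.

Terminals $x$ and $y$ are \emph{linked at} a cubic vertex $v$ if both are within distance $R+1$ of $v$, and every $x$--$y$ path of length at most $d(x,y)+c$ contains $v$. Let $Y(x,v)$ be the set of terminals linked to $x$ at $v$. For fixed $x$ and $i$, the sets $Y(x,v)$ with $v\in S_i(x)\setminus X$ are disjoint. We call them \emph{classes}. A subset $K$ of their union is \emph{compatible} if
\[
d(y,z)\le d(x,y)+d(x,z)-2i\qquad\text{for all }y,z\in K,
\]
and \emph{mixed} if it meets at least two classes. The remaining hypotheses are as follows.
\begin{enumerate}[label=(H\arabic*),start=2]
\item For every cubic vertex $v$ and edge $e$ open at $v$, there is a set $T(v,e)$ of at least $2s$ terminals. Each $y\in T(v,e)$ is reached from $v$ by a geodesic of length at most $R$ starting with $e$. It surveys radius $d(v,y)$, and also radius $d(v,y)+1$ if $e$ is free.
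\item Suppose that $x$ surveys a cubic vertex $v\in S_i(x)$, that $e'$ is the last edge of the geodesic from $x$ to $v$, and that $e\ne e'$ is open at $v$. If $e$ and $e'$ are not both on a cycle of $B_{i+b}(x)$, then $Y(x,v)$ contains more than half of $T(v,e)$.
\item If $x$ surveys radius $i\ge1$, then every mixed compatible set has at most $s$ elements.
\end{enumerate}

\begin{lemma}\label{lem:criterion}
A core satisfying (H1)--(H4) is rigid.
\end{lemma}
\begin{proof}
Let $G'$ be a core on $X$ with the same distances between terminals. We write $S'_i(x)$ for its spheres.

\medskip\noindent\textbf{Step 1: matching spheres.}
Let $x$ survey radius $i\ge1$. We have $|S_1(x)|=|S'_1(x)|=2$, and for $1\le j<i$,
\[
|S_{j+1}(x)|=2|S_j(x)|-|S_j(x)\cap X|,\qquad
|S'_{j+1}(x)|\le2|S'_j(x)|-|S'_j(x)\cap X|.
\]
Corresponding spheres contain the same terminals, so induction gives
\begin{equation}\label{eq:sphere}
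|S'_i(x)\setminus X|\le|S_i(x)\setminus X|.
\end{equation}

For each cubic $v\in S_i(x)$, hypothesis (H3) applies to some edge $e$. If $e'$ is not on the cycle of $B_{i+b}(x)$, any other open edge will do. Otherwise that cycle is $C_v$, and we take the free edge. Hence $|Y(x,v)|>s$. Give each element of $Y(x,v)$ the weight $1/|Y(x,v)|$. The total weight is $|S_i(x)\setminus X|$. By (H4), a compatible set has weight at most $1$, with equality only if it is a class.

For $v'\in S'_i(x)$, let $K(v')$ be the set of weighted terminals $y$ such that $v'$ lies on an $x$--$y$ geodesic of $G'$. These sets are compatible, and they cover all weighted terminals. If $v'$ is a terminal, then $K(v')$ is empty. Otherwise $v'$ would lie on an $x$--$y$ geodesic of $G$ too, whereas all such geodesics meet $S_i(x)$ in a cubic vertex. By \eqref{eq:sphere}, the sets $K(v')$ with $v'$ cubic are therefore exactly the classes, each occurring once.

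We obtain a bijection $\varphi_x:S_i(x)\to S'_i(x)$ that fixes terminals and has the following property.
\begin{equation}\label{eq:through}
\text{If $y\in Y(x,v)$, then every $x$--$y$ geodesic of $G'$ contains $\varphi_x(v)$.}
\end{equation}

\medskip\noindent\textbf{Step 2: the matchings agree.}
Let $v$ be cubic. If $x$ and $y$ both survey $v$ and are linked at $v$, then \eqref{eq:through} places $\varphi_x(v)$ and $\varphi_y(v)$ at the same position on an $x$--$y$ geodesic of $G'$, so they are equal.

Let $e$ be free at $v$, and let $e'$ be any other open edge. By (H3) and Observation~\ref{obs:survey}(iii), each member of $T(v,e)$ is linked at $v$ to more than half of $T(v,e')$, and vice versa. Hence $\varphi_y(v)$ is the same for all $y$ in all the sets $T(v,\cdot)$. As seen in Step~1, every terminal that surveys $v$ is linked at $v$ to one of these. So $\varphi_x(v)$ does not depend on $x$, and we call it $\varphi(v)$. Put $\varphi(x)=x$ for $x\in X$.

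\medskip\noindent\textbf{Step 3: edges.}
Suppose that $x$ surveys radius $i+1$, that $v\in S_i(x)$ is cubic or equal to $x$, and that $u\in S_{i+1}(x)$ is adjacent to $v$. We claim that $\varphi(u)$ is adjacent to $\varphi(v)$. This is clear if $v=x$, so let $v$ be cubic.

If $u$ is a terminal, put $y=u$. Otherwise, use (H3) to choose $y\in Y(x,u)$ with $d(u,y)\le R$. Any $x$--$y$ path of length at most $d(x,y)+c$ reaches $u$ within $i+1+c$ steps, and so without leaving $B_{i+1+b}(x)$. A cycle of this ball is at distance at least $i$ from $x$. Thus the edge from $S_{i-1}(x)$ to $v$ is a cut-edge of the ball that separates $x$ from $u$, and the path contains $v$. Therefore $y\in Y(x,v)$. An $x$--$y$ geodesic of $G'$ now contains $\varphi(v)$ and $\varphi(u)$ in consecutive positions, which proves the claim.

Every edge of $G$ arises in this way. If one end $v$ is a terminal, take $x=v$. If both ends are cubic, then one of them, say $v$, has a free edge $e\ne uv$. Otherwise $u\in C_u$ and $v\in C_v$, and (H1) gives $C_u=C_v$. Then $uv$ is a chord of this cycle, contrary to (H1). So we can take $x\in T(v,e)$.

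\medskip\noindent\textbf{Step 4: $\varphi$ is an isomorphism.}
For any vertex $v$, take $x=v$ if $v$ is a terminal, and otherwise take $x\in T(v,e)$ with $e$ free. Then $x$ surveys all neighbors of $v$, so they have distinct images by Step~1. As $\varphi$ preserves degrees and edges, it is a covering map. Since $G'$ is connected, all fibers have the same size. The fiber of a terminal is a single vertex, so $\varphi$ is an isomorphism.
\end{proof}

The next lemma is our means of checking (H4).

\begin{lemma}\label{lem:mixed}
Let $u,v\in S_i(x)$ be distinct cubic vertices, and let $y\in Y(x,u)$ and $z\in Y(x,v)$ be compatible. If a vertex $\gamma$ lies on both an $x$--$y$ geodesic and a $y$--$z$ geodesic, then $d(y,\gamma)<R+1-c/2$.
\end{lemma}
\begin{proof}
Suppose not. Compatibility says that $d(y,z)\le d(y,u)+d(v,z)$. The walk from $x$ to $\gamma$ to $z$ along the two geodesics has length
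\[
d(x,y)+d(y,z)-2d(y,\gamma)\le d(x,z)+2d(y,u)-2d(y,\gamma)\le d(x,z)+c .
\]
It contains an $x$--$z$ path, and hence contains $v$. The $x$--$y$ geodesic meets $S_i(x)$ only in $u$, so $v$ is on the $y$--$z$ geodesic. Then $d(y,v)=d(y,z)-d(v,z)\le d(y,u)$. This gives an $x$--$y$ geodesic through $v$, contradicting $y\in Y(x,u)$.
\end{proof}

\subsection{Networks with well separated cycles}

\begin{theorem}\label{thm:local}
Let $G$ be a core and let $D\ge1$. Suppose that every ball of radius $5D+14$ contains at most one cycle, and that every subgraph which is a complete rooted binary tree of depth $D$ contains a terminal. Then $G$ is rigid. In particular, if $G$ has at least three terminals, every network with core $G$ is reconstructible.
\end{theorem}
\begin{proof}
Take $R=D+2$, $c=2R+2$, $b=R+c$, $a=2R+1+b=5D+13$ and $s=1/2$. Then (H1) holds.

Let $e=vv'$ be open at $v$. If $e$ is free, the cone contains a terminal within distance $D$ of $v'$, since otherwise it contains a complete binary tree of depth $D$ without terminals. If $e$ is on $C_v$, then either $v'$ is a terminal, or the same argument applies beyond its third edge. So the cone contains a terminal $y$ with $d(v,y)\le R$. Put $T(v,e)=\{y\}$. Since $B_{R+1+b}(y)\subseteq B_a(v)$, the only possible cycle of $B_{R+1+b}(y)$ is $C_v$. If it is present, a geodesic from $y$ to it contains $v'$, and contains $v$ if $e$ is free. This proves (H2).

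In the setting of (H3), every $x$--$y$ path of length at most $d(x,y)+c\le i+b$ lies in $B_{i+b}(x)$. One of $e,e'$ is a cut-edge of this ball. The walk from $x$ to $v$ to $y$ along geodesics uses that edge exactly once, so the edge separates $x$ from $y$. This proves (H3).

Finally, Lemma~\ref{lem:mixed} with $\gamma=y$ shows that there are no mixed compatible sets. Now apply Lemmas~\ref{lem:criterion} and~\ref{lem:core}.
\end{proof}

\section{Reconstructibility of random networks}\label{sec:random}

Theorem~\ref{thm:local} will cover $G(k,\nu)$ when $\nu\ge k^{0.97}$. With far fewer terminals, a typical vertex is about $\frac12\log k$ steps from the nearest one. Many distances between the terminals around it are then realized by paths that go nowhere near it. Most of this section is spent on controlling such paths.

Until Section~\ref{sec:proof}, let $k\to\infty$ and $0\le\nu\le k^{0.97}$. We generate $G$ by pairing, uniformly at random, the $M=3k+2\nu$ half-edges of $k$ cubic vertices and $\nu$ terminals. The expected number of cycles consisting only of terminals is $O(\nu/k)$, and conditioned on there being none, $G$ is distributed as $G(k,\nu)$. Statements that refer to open edges or cones are made on the event that $G$ is simple and connected. Put
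\[
\rho=\lfloor(\log k)/1000\rfloor .
\]

\subsection{Balls}

We explore $G$ from a vertex $v$ by breadth-first search, as in \citet{BF}. In \emph{round} $j\ge0$ we reveal, one step at a time and in a fixed order, the partners of the unpaired half-edges at depth $j$. A step is a \emph{collision} if it reaches a vertex already seen, and \emph{faulty} if it is a collision or reaches a terminal. The steps that are not collisions form the \emph{search tree} of $v$, whose paths from $v$ are geodesics.

For $j\le0.55\log k$, round $j$ has $O(2^j)$ steps, each faulty with conditional probability $O(k^{-0.03})$. By Chernoff's inequality, except with probability $k^{-\omega(1)}$, each such round with $j\ge\rho$ has at most $2^j/\log^2k$ faulty steps. For a vertex $u$ of depth at most $\rho$, let $f_j(u)$ be the number of unpaired half-edges at its descendants of depth $j$ when round $j$ starts. This number doubles in each round, apart from a loss of at most $4$ for each faulty step. Hence, except with probability $k^{-\omega(1)}$,
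\begin{equation}\label{eq:growth}
f_j(u)\ge2^{j-\rho}f_\rho(u)-o(2^j)\qquad(\rho\le j\le0.55\log k).
\end{equation}
The same holds if we explore from two vertices at once, and if $O(\log k)$ edges were revealed beforehand.

\begin{lemma}\label{lem:cycles}
A.a.s.\ every ball of radius at most $0.21\log k$ contains at most one cycle, and no terminal lies on a cycle of length at most $9\rho$.
\end{lemma}
\begin{proof}
The probability of at least $t$ collisions in rounds $0,\dots,j$ is $O((4^j/k)^t)$ for $t=1,2$. Summing over starting vertices gives the bounds $O(k\cdot k^{-1.16})$ and $O(\nu4^{5\rho}/k)$, both of which tend to $0$.
\end{proof}

We now fix the constants, with no attempt to optimize them. Let
\[
\beta=2000,\quad \kappa=2^{-\beta-5},\quad \alpha=\frac{10^{-8}}{1+26000\beta^2},\quad \eta=\frac{\alpha\kappa}{1000},\quad \theta=\Big(\frac{\eta}{120\beta}\Big)^4 ,
\]
and let $h$ be an integer with $2^h\ge72/\eta$. Let $A$ be a constant that is large in terms of these, and let $A_0$ be large in terms of $A$. From here until Section~\ref{sec:proof}, assume that
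\begin{equation}\label{eq:range}
A_0\sqrt k\log k\le\nu\le k^{0.97}.
\end{equation}
Let $R$ be the least integer for which $\lambda=\nu2^R/k$ is at least $A\log k$. Thus $\lambda<2A\log k$ is the order of the number of terminals in a ball of radius $R$. Put
\[
a=4\rho,\qquad b=5h,\qquad c=4h,\qquad s=\kappa\lambda/4,\qquad L=2R+2+c .
\]
We have $2^R\ge k^{0.03}$, so $R\ge30\rho$. Also $4^R/k\le(2A/A_0)^2$, so by the choice of $A_0$,
\begin{equation}\label{eq:theta}
20\cdot4^{R+b+2}\le\theta k .
\end{equation}

\begin{lemma}\label{lem:balls}
A.a.s.\ the following hold for every vertex $v$.
\begin{enumerate}[label=(\roman*)]
\item There are at most $\beta$ terminals in $B_{R+1-\rho}(v)$, and at most $\eta\lambda$ in $B_{R+1-h}(v)$.
\item If $v$ is cubic and $e$ is open at $v$, then at least $\kappa\lambda$ terminals of $S_R(v)$ are descendants, in the search tree of $v$, of vertices of depth $\rho$ in $\Lambda(v,e)$.
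\end{enumerate}
\end{lemma}
\begin{proof}
(i) The number of terminals other than $v$ in $B_j(v)$ is dominated by a binomial variable with parameters $3\cdot2^j$ and $\nu/k$. For $j=R+1-\rho$ its mean is $k^{-0.001+o(1)}$, so it reaches $\beta$ with probability at most $k^{-2+o(1)}$. For $j=R+1-h$ its mean is at most $\eta\lambda/12$, so it reaches $\eta\lambda-1$ with probability at most $2^{1-\eta\lambda}\le k^{-2}$.

(ii) By Lemma~\ref{lem:cycles}, we may assume that $C_v$ has no terminals. Let $u=v'$ if $e=vv'$ is free, and otherwise let $u$ be the neighbor of $v'$ off $C_v$. Up to depth $\rho$, the descendants of $u$ lie in the cone, are involved in no collisions, and include at most $\beta$ terminals. Each terminal at most halves their growth, so $f_\rho(u)\ge2^{\rho-\beta-1}$.

Now consider any $v$ and any $u$ of depth at most $2$ satisfying this inequality, which depends only on the first $\rho$ rounds. By \eqref{eq:growth} and the bound on faulty steps, at least $2^{R-\beta-3}$ steps of round $R-1$ start at descendants of $u$. Only $o(\nu)$ vertices have been seen, so each of these steps reaches a new terminal with conditional probability at least $\nu/(2k)$. The number of successes therefore dominates a binomial variable of mean $2\kappa\lambda$. It is less than $\kappa\lambda$ with probability at most $e^{-\kappa\lambda/4}\le k^{-2}$. Sum over the $O(k)$ pairs $(v,u)$.
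\end{proof}

\subsection{Adding paths to a subgraph}

A \emph{pattern} $F$ is a set of at most $\log^4k$ vertices together with a pairing of some of their half-edges. It \emph{occurs} if these pairs are edges of $G$. Its \emph{excess} is $\ex(F)=|E(F)|-|V(F)|=\frac12\sum_{v}(\deg_F v-2)$. A \emph{lasso at $y$} is a union of two paths of length at most $R+b+2$ from $y$ to a common vertex, with different last edges.

An \emph{extension} adds to $F$ a path or lasso of a prescribed kind. We say that it has \emph{cost} $\tau$ if, given that $F$ occurs, the expected number of resulting patterns that occur and have excess $\ex(F)+j$ is at most $\tau^j$, for all $j\ge1$. If the excess does not rise, the pattern is unchanged. The following estimate is a variant of the count of coincidences in \citet{BrS}.

\begin{lemma}\label{lem:extend}
Let $y\ne z$ be vertices of a pattern $F$, and let $\ell\le2\log k$ and $j\ge1$. Given that $F$ occurs, the expected number of $y$--$z$ paths $P$ of length at most $\ell$ with $\ex(F\cup P)=\ex(F)+j$ is at most
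\[
4\cdot2^\ell k^{-(j+1)/2}.
\]
Thus adding such a path has cost $\max\{4\cdot2^\ell/k,\,k^{-1/2}\}$, and the expected number of such paths not contained in $F$ is at most $5\cdot2^\ell/k$. Adding a $y$--$z$ path of length at most $L$, or a lasso at $y$, has cost $\theta$.
\end{lemma}
\begin{proof}
The path consists of $j+1$ possibly trivial paths in $F$, alternating with $j$ \emph{ears}, which meet $F$ only in their ends. Fix the paths in $F$, of total length $t_0$, and the unpaired half-edges at which the ears start and end. Each interior vertex of an ear, with its incoming and outgoing half-edges, can be chosen in at most $2M$ ways. So the expected number of systems of ears of lengths $t_1,\dots,t_j$ is at most $(1+o(1))2^{t_1+\dots+t_j-j}M^{-j}$. Summing over $t_1+\dots+t_j\le\ell-t_0$ gives at most $(1+o(1))\ell^{j-1}2^{\ell-t_0}M^{-j}$.

For a fixed vertex of $F$, consider the pairs consisting of a path $Q$ in $F$ from that vertex and an unpaired half-edge at the other end of $Q$. A non-backtracking random walk follows $Q$ and then takes this half-edge with probability at least $2^{-|Q|}/3$, where $|Q|$ is the length of $Q$. These events are disjoint, so $\sum2^{-|Q|}\le3$. Apply this at $y$, at $z$, and at the start of each intermediate path, whose incoming half-edge has at most $3|V(F)|$ choices. The expectation is at most
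\[
(1+o(1))\,\frac{9\cdot2^\ell}{M}\Big(\frac{9\ell|V(F)|}{M}\Big)^{j-1},
\]
which proves the assertions about paths, using \eqref{eq:theta} for the last one.

For lassos, put $\ell=R+b+2$ and sum over the common end $u$. If $u\notin V(F)$, adding $u$ lowers the excess by $1$, and the two paths then raise it by $j_1,j_2\ge1$ with $j_1+j_2=j+1$. These $u$ contribute at most $17j\,4^\ell k^{-(j+1)/2}$. The vertices $u\in V(F)$ contribute at most
\[
\log^4k\,\big(8\cdot2^\ell k^{-(j+1)/2}+16j\,4^\ell k^{-(j+2)/2}\big),
\]
which is of smaller order. The total is at most $20j\,4^\ell k^{-(j+1)/2}\le\theta^j$.
\end{proof}

Suppose that we make $t$ successive extensions of cost $\tau\le1/4$. Given the initial pattern, the probability that they can be made so as to raise the excess by at least $J$ is at most
\begin{equation}\label{eq:excess}
\sum_{j_1+\dots+j_t\ge J}\tau^{j_1+\dots+j_t}\le\tau^{J/2}\Big(\sum_{j\ge0}\tau^{j/2}\Big)^t\le\tau^{J/2}(1+2\sqrt\tau)^t .
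\end{equation}
All patterns below have $O(\log^3k)$ vertices.

\subsection{Sets of small diameter}

In a tree, a set of diameter $2R+2$ lies in a ball of radius $R+1$. We need a version of this for $G$, in which $2R$ may be within a constant of the typical distance. The statement is analogous to the single label clique theorems for random intersection graphs \citep{NRS,GRS}, with balls in the place of labels.

\begin{lemma}\label{lem:center}
A.a.s., for every set $K$ of $q=\lceil s\rceil$ terminals with pairwise distances at most $2R+2$, some ball of radius $R+1$ contains at least $\alpha q$ elements of $K$.
\end{lemma}
\begin{proof}
Write $R'=R+1$, and choose one geodesic for each pair in $K$. Each probability estimate below is summed over all possible sets, so a.a.s.\ its conclusion holds for every $K$.

\medskip\noindent\textbf{Step 1: removing close pairs.}
Call a pair \emph{close} if its distance is at most $2R'-2\rho$. Let $F$ consist of $K$ and the geodesics of the close pairs. It is obtained from $K$ by one extension of cost $k^{-0.001}$ for each pair, where an extension may add nothing. By \eqref{eq:excess}, the excess rises by $4000q$ with probability at most $2k^{-2q}$, and there are at most $k^q$ sets $K$. So we may assume that $\ex(F)\le3999q$. Then $F$ has at most $8000q$ vertices of degree $3$. These vertices and $K$ divide $F$ into at most $13000q$ segments.

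The geodesic of a close pair traverses a segment containing its midpoint. One terminal of the pair is within distance $R'-\rho$ of one end of this segment, and the other terminal is within that distance of the other end. By Lemma~\ref{lem:balls}(i), each segment serves at most $\beta^2$ pairs. By Tur\'an's theorem, $K$ has a subset $K'$ without close pairs, of size
\[
p\ge q/(1+26000\beta^2)\ge\log k .
\]

\medskip\noindent\textbf{Step 2: most geodesics share few portals.}
On the geodesic of a pair $y,z\in K'$, mark the vertex at distance $R'-2\rho$ from $y$ and the vertex at distance $R'-2\rho$ from $z$. Call them its \emph{portals}. They are distinct and at most $4\rho$ apart. A portal belonging to $y$ is at distance more than $R'$ from every other member of $K'$. As every vertex of a chosen geodesic is within $R'$ of one of its ends, a portal lies on the geodesic of a pair in $K'$ only if it is a portal of that geodesic. Let $\Pi$ be the simple graph on the portals in which each pair in $K'$ contributes the edge joining its two portals.

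The geodesic of an isolated edge of $\Pi$ has a vertex on no other of these geodesics, so adding it raises the excess. By \eqref{eq:excess}, the probability that some set of size $p$ has at least $p^2/8$ isolated edges is at most
\[
k^p\,\theta^{p^2/16}\,2^{p^2/2}\le2^{-p^2}.
\]

In each component of $\Pi$ with at least three vertices, choose a spanning tree. Order its edges so that each edge after the first joins a portal already met to a new one, and call these the \emph{later} edges. Starting from the pattern $K'$, go through the components in turn. For a first edge, add the whole geodesic. For a later edge, add the part of the geodesic that runs from the old portal through the new portal to a terminal. This part has length at most $R'+2\rho$. Each added path contains a portal that is not in the current pattern.

By Lemma~\ref{lem:extend}, including the choice of ends, the expected number of possibilities is at most $p^2$ for a first edge, and at most $5\cdot2^{R'+2\rho}k^{-1}\log^8k\le k^{-0.49}$ for a later edge. If there are at least $3p$ later edges, stop after that many, by which time there have been at most $3p$ first edges. The probability that this is possible for some set of size $p$ is at most
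\[
k^p\,2^{6p+1}\,p^{6p}\,k^{-1.47p}\le k^{-p/3}.
\]

Both bounds sum to $o(1)$ over the possible values of $p$. So we may assume that there are fewer than $p^2/8$ isolated edges and fewer than $3p$ later edges. Removing the isolated edges and their ends leaves a graph $\Pi'$ with at most $9p$ vertices and at least $p^2/4$ edges.

\medskip\noindent\textbf{Step 3: finding the center.}
The squares of the degrees of $\Pi'$ sum to at least $p^3/36$. So there is a portal $\pi$ whose neighbors have degree sum at least $p^2/324$. Hence at least $p^2/648$ edges of $\Pi'$ meet a neighbor of $\pi$. For each of them, the part of the geodesic between its portals lies in $B_{8\rho}(\pi)$.

By Lemma~\ref{lem:cycles}, deleting one vertex makes this ball a forest. By deleting at most $90000$ further vertices, we can ensure that each component contains at most $p/10^4$ vertices of $\Pi'$. To do so, root the forest and repeatedly delete a lowest vertex whose subtree contains too many. At most $9p^2/20000$ pairs of vertices of $\Pi'$ then lie in a common component, so at least $p^2/1000$ geodesics contain a deleted vertex. Some vertex $w$ therefore lies on at least $p^2/10^8$ geodesics. Each of them has an end within distance $R'$ of $w$, so $B_{R'}(w)$ contains at least $p/10^8\ge\alpha q$ elements of $K$.
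\end{proof}

\subsection{Gates}

Fix a vertex $w$. For a terminal $y$ with $R-h<d(w,y)\le R+1$, let $Q_y$ be the path from $w$ to $y$ in the search tree of $w$. The \emph{gate} of $y$ is the vertex of $Q_y$ at depth $h$. The \emph{tail} of $y$ consists of the vertices of $Q_y$ at depth more than $\rho$. A subgraph \emph{leaves the tail} if it has an edge that is incident to the tail and is not on $Q_y$. We call $y$ \emph{spoiled} for $w$ if some lasso at $y$ leaves the tail.

Given a vertex $z$, we call a terminal $y\in B_{R+1}(w)$ \emph{exceptional} for $(w,z)$ if $d(w,y)\le R-h$, or if some $y$--$z$ path of length at most $L$ avoids the gate of $y$.

\begin{lemma}\label{lem:gates}
A.a.s., for all vertices $w$ and $z$, at most $\eta\lambda$ terminals are spoiled for $w$, and at most $52\eta\lambda$ terminals are exceptional for $(w,z)$.
\end{lemma}
\begin{proof}
We first show that at most $\eta\lambda$ terminals $y$ have a lasso, or a path of length at most $L$ to $z$, that leaves the tail. Suppose there are more. By Lemma~\ref{lem:balls}(i), we can choose $t=\lceil\eta\lambda/\beta\rceil$ of them with distinct ancestors at depth $\rho$. Let $F$ consist of $z$ and their paths $Q_y$. None of these paths is contained in the union of the others. By Lemma~\ref{lem:extend}, the expected number of choices of $w$, $z$, the set of terminals and $F$ is at most
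\[
4k^2\binom{\nu}{t}\Big(\frac{5\cdot2^{R+1}}{k}\Big)^t\le4k^2\Big(\frac{30\beta}{\eta}\Big)^t .
\]
Now add the $t$ paths or lassos. They use at least $t$ half-edges at vertices of $F$ that are unpaired in $F$, one in each tail, and every new vertex has degree at least $2$. So the excess rises by at least $t/2$. By \eqref{eq:excess}, the probability of the whole event is at most
\[
4k^2\big(60\beta\theta^{1/4}/\eta\big)^t=4k^22^{-t}=o(1).
\]
This proves the claim, and with it the bound on spoiled terminals.

Discard the terminals just counted, the at most $\eta\lambda$ terminals with $d(w,y)\le R-h$, and the at most $\beta$ terminals whose tail contains $z$. For each remaining exceptional $y$, choose a $y$--$z$ path of length at most $L$ that avoids the gate. It follows $Q_y$ up to a last vertex $u_y$, of depth more than $h$ and at most $\rho$. The rest of it, $P_y$, runs from $u_y$ to $z$ and has length at most $L-(R-h-\rho)\le R+2\rho$. Following $Q_y$ from $w$ to $u_y$, and then $P_y$, gives a non-backtracking walk from $w$ to $z$ through the gate.

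Suppose that $50$ of these terminals have distinct gates, and let $U$ be the union of their walks. Then $U$ contains a tree with $50$ leaves, so it has at least $48$ vertices of degree $3$. Only $w$ and $z$ can have degree $1$. Hence $\ex(U)\ge23$. On the other hand, $z$ and the $50$ paths from $w$ to the vertices $u_y$ form a forest, which has negative excess. In any outcome of the pairing, there are at most $4k^2(3\cdot2^\rho)^{50}\le k^{2.1}$ choices for $w$, $z$ and these paths. Each $P_y$ is an extension of cost $k^{-0.4}$. By \eqref{eq:excess}, such a subgraph $U$ exists with probability at most $2k^{2.1-4.6}=o(1)$.

So the remaining terminals have at most $49$ gates. By Lemma~\ref{lem:balls}(i), each gate belongs to at most $\eta\lambda$ terminals. In total there are at most $51\eta\lambda+\beta\le52\eta\lambda$ exceptional terminals.
\end{proof}

\begin{lemma}\label{lem:sparse}
Under \eqref{eq:range}, a.a.s.\ $G$ is rigid if it is simple and connected.
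\end{lemma}
\begin{proof}
We assume the conclusions of Lemmas~\ref{lem:cycles}, \ref{lem:balls}, \ref{lem:center} and~\ref{lem:gates}, and check the hypotheses of Lemma~\ref{lem:criterion}. Lemma~\ref{lem:cycles} gives (H1).

\medskip\noindent\textbf{(H2):}
Let $T(v,e)$ consist of the terminals in Lemma~\ref{lem:balls}(ii) that are not spoiled for $v$. There are at least $(\kappa-\eta)\lambda\ge2s$ of them. Let $y$ be one, and write $e=vv'$. The geodesic $Q_y$ enters the cone, so it starts with $e$.

Any edge of $B_{R+1+b}(y)$ outside the search tree of $y$ gives a lasso at $y$, formed by this edge and the tree paths to its ends. The lasso does not leave the tail. So both of its paths follow $Q_y$ for $R-\rho$ steps, to a vertex of $\Lambda(v,e)$ at distance $\rho$ from $v$. They have at most $\rho+b+2$ further steps, and these stay in $B_a(v)$. Hence the cycle of the lasso is $C_v$, and $B_{R+1+b}(y)$ has at most one cycle. If it has one, the tree path from $y$ to $C_v$ contains $v'$, and contains $v$ if $e$ is free. So the distance from $y$ to the cycle is at least $R-1$, and at least $R$ if $e$ is free, as required.

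\medskip\noindent\textbf{(H3):}
As $52\eta\lambda<s$, more than half of the terminals $y\in T(v,e)$ are not exceptional for $(v,x)$. Let $y$ be one of them, with gate $\gamma$. An $x$--$y$ path of length at most $d(x,y)+c\le i+R+c\le L$ contains $\gamma$. Since $d(\gamma,y)=R-h$, it reaches $\gamma$ within $i+h+c=i+b$ steps, and so inside $B_{i+b}(x)$. One of $e,e'$ is a cut-edge of this ball, and the walk from $x$ to $v$ to $\gamma$ along geodesics uses it exactly once. It therefore separates $x$ from $\gamma$, and the path contains $v$. Thus $y\in Y(x,v)$.

\medskip\noindent\textbf{(H4):}
Suppose that a mixed compatible set has more than $s$ elements. Take a subset $K$ of size $\lceil s\rceil$ containing terminals $z_1,z_2$ from different classes. Its pairwise distances are at most $2R+2$. By Lemma~\ref{lem:center}, some ball $B_{R+1}(w)$ contains at least $\alpha s>3\cdot52\eta\lambda$ of its elements. One of these, say $y$, is exceptional for none of $(w,x)$, $(w,z_1)$ and $(w,z_2)$. Choose $z\in\{z_1,z_2\}$ outside the class of $y$. The gate $\gamma$ of $y$ lies on all geodesics from $y$ to $x$ and from $y$ to $z$, and $d(y,\gamma)\ge R+1-2h=R+1-c/2$. This contradicts Lemma~\ref{lem:mixed}.
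\end{proof}

\subsection{Almost all networks are reconstructible}\label{sec:proof}

\begin{theorem}\label{thm:main}
There is a constant $c_1>0$ such that, whenever $0\le r=r(n)\le c_1n^2/\log^2n$, the proportion of networks in $\N(n,r)$ that are reconstructible tends to $1$ as $n\to\infty$.
\end{theorem}
\begin{proof}
By passing to subsequences, we may assume that $r$ is constant or tends to infinity. Lemma~\ref{lem:core} deals with $r\le1$. For $r\ge2$, by Lemmas~\ref{lem:core} and~\ref{lem:model}, it suffices to show that a.a.s.\ $G(k,\nu)$ is rigid if it is simple and connected, whenever $\nu\to\infty$ and $\nu\ge\min\{n,k\}/8$.

If $k$ is constant, then a.a.s.\ every side has at least $40$ terminals, and Theorem~\ref{thm:local} applies with $D=1$.

Now let $k\to\infty$. We have $\sqrt k\log k\le2\sqrt{2c_1}\,n$. So if $c_1$ is small enough, then $\nu\ge A_0\sqrt k\log k$. If $\nu\le k^{0.97}$, we apply Lemma~\ref{lem:sparse}.

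If $\nu>k^{0.97}$, put $D=\lceil0.04\log k\rceil$. By Lemma~\ref{lem:cycles}, applied to the generator $\Gamma$, a.a.s.\ every ball of radius $5D+14$ in $G(k,\nu)$ has at most one cycle. With $m=3k/2$, the probability that $t$ given sides have no terminals is
\[
\prod_{j=1}^t\frac{m-j}{\nu+m-j}\le\big(1-k^{-0.03}/3\big)^t .
\]
The generator contains at most $3k$ complete binary trees of depth $D$, each with at least $k^{0.04}$ edges. So a.a.s.\ each of them receives a terminal, and Theorem~\ref{thm:local} applies.
\end{proof}

\section{Networks that cannot be reconstructed from their shortest distances}\label{sec:lower}

We now show that, with slightly more reticulations, some vertex is far from all geodesics between leaves. The network can then be altered near this vertex.

In this section, $\Gamma$ is the random cubic multigraph on $k\to\infty$ vertices, $d_\Gamma$ is its distance, $A$ is a large constant, and $R$ is the least integer with $4^R\ge Ak\log\log k$. Call a triple $(v,u,u')$ of vertices of $\Gamma$ \emph{critical} if
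\[
d_\Gamma(v,u)>R,\qquad d_\Gamma(v,u')>R,\qquad d_\Gamma(v,u)+d_\Gamma(v,u')\le d_\Gamma(u,u')+20 .
\]

\begin{lemma}\label{lem:critical}
A.a.s.\ $\Gamma$ has diameter at most $1.05\log k$ and at most $k^2/\log^5k$ critical triples.
\end{lemma}
\begin{proof}
Explore from two vertices $u,u'$ at once, and suppose that $f_\rho(u),f_\rho(u')\ge2^\rho$. Let $\rho\le j\le0.55\log k$. By \eqref{eq:growth}, each has at least $2^{j-1}$ unpaired half-edges at depth $j$. If a half-edge of one set is paired with one of the other, then $d_\Gamma(u,u')\le2j+1$. Revealing these partners one at a time shows that this fails with probability at most
\begin{equation}\label{eq:far}
\exp\big(-4^j/(24k)\big)+k^{-\omega(1)} .
\end{equation}
By Lemma~\ref{lem:cycles}, a.a.s.\ the supposition holds for all pairs at distance more than $2\rho+1$, since one edge at each vertex leads into a complete binary tree. Taking $j=\lceil0.52\log k\rceil$ gives the bound on the diameter.

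It remains to count critical triples with $\ell=d_\Gamma(v,u)+d_\Gamma(v,u')\le1.1\log k$. There are at most $3k\ell2^\ell$ ways of choosing $v$ and the sequences of turns made by two non-backtracking walks from $v$ of total length $\ell$. Reveal these walks, and let $u,u'$ be their ends. If they are the geodesics of a critical triple, then neither end lies on the other walk, so each end has two unpaired half-edges. Explore from these. The first $\rho$ rounds contain a collision with probability at most $k^{-0.9}$. If they contain none, we apply \eqref{eq:far} with $j=\lfloor\ell/2\rfloor-11$, for which $2j+1<\ell-20$. The expected number of these critical triples is therefore at most
\[
\sum_{2R<\ell\le1.1\log k}3k\ell2^\ell\big(\exp(-2^{\ell-30}/k)+2k^{-0.9}\big)=O(k^2/\log^6k),
\]
provided that $A$ is large enough. Markov's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:idle}
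There is a constant $\delta>0$ such that, if $\nu\le\delta\sqrt k\log k/\sqrt{\log\log k}$, then a.a.s.\ $G(k,\nu)$ has a vertex $v$ on a cycle such that $B_6(v)$ is a tree without terminals and
\[
d(x,v)+d(v,y)>d(x,y)+13\qquad\text{for all terminals }x,y .
\]
\end{lemma}
\begin{proof}
Let $V_0$ be the set of vertices of $\Gamma$ that lie on a cycle and whose ball of radius $6$ is a tree. The edges outside a spanning tree cover at least $k/3$ vertices, and the expected number of vertices whose ball is not a tree is $O(1)$. So we may fix $\Gamma$ such that $|V_0|\ge k/4$ and Lemma~\ref{lem:critical} holds.

Call a side \emph{occupied} if it has a terminal. Given their number, which is at most $\nu$, the occupied sides form a uniformly random set. We condition on this number for now. Call $v$ \emph{remote} if no occupied side has an end within $d_\Gamma$-distance $R$ of $v$. There are $O(2^R)$ such sides, so $v$ is remote with probability
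\[
q_v\ge\exp\big(-O(\nu2^R/k)\big)\ge k^{-0.01},
\]
if $\delta$ is small enough. Let $Z$ be the sum of $1/q_v$ over the remote vertices of $V_0$. Its mean is $|V_0|$, and moving one occupied side changes it by $O(2^Rk^{0.01})$. Since $\nu4^Rk^{0.02}=o(k^2)$, Azuma's inequality gives $Z\ge k/8$ a.a.s.

Call $v$ \emph{used} if there is a critical triple $(v,u,u')$ in which $u$ and $u'$ are ends of occupied sides. These two sides are necessarily distinct. Given that $v$ is remote, two specified sides are both occupied with probability at most $(\nu/k)^2$. Hence the expected contribution of used vertices to $Z$ is at most $9\nu^2/\log^5k=o(k)$. So a.a.s.\ some $v\in V_0$ is remote and not used.

Now drop the conditioning. For each pair of sides, take the two sides together with a fixed shortest path between them. This set of at most $2\log k$ sides receives six or more terminals with probability $O((\nu\log k/k)^6)=k^{-3+o(1)}$ at most. So a.a.s.\ this happens for no pair.

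Let $x,y$ be terminals, and let $u,u'$ be the ends of their sides that are nearest to $v$ in $\Gamma$. By the last paragraph, $d(x,y)\le d_\Gamma(u,u')+7$. Since $v$ is remote and not used,
\[
d(x,v)+d(v,y)\ge d_\Gamma(v,u)+d_\Gamma(v,u')>d_\Gamma(u,u')+20\ge d(x,y)+13 .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:lower}
There is a constant $c_2$ such that, whenever $r=r(n)\ge c_2n^2\log\log n/\log^2n$, the proportion of networks in $\N(n,r)$ that have the same shortest distance matrix as another member of $\N(n,r)$ tends to $1$ as $n\to\infty$.
\end{theorem}
\begin{proof}
If $c_2$ is large enough, then $\nu\le n\le\delta\sqrt k\log k/\sqrt{\log\log k}$. By Lemma~\ref{lem:model}, a.a.s.\ the core $G$ has a vertex $v$ as in Lemma~\ref{lem:idle}. Let $vv'$ be an edge on a cycle, and let $w$ be another neighbor of $v$. Delete $vv'$, suppress $v$ and $v'$, and replace $w$ by a triangle, with one former edge of $w$ at each corner.

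Since $B_6(v)$ is a tree, the result $G'$ is a core with more triangles than $G$. It has the same terminals and the same number of cubic vertices. In either graph, a path between terminals $x,y$ that uses an altered edge has length at least $d(x,v)+d(v,y)-4>d(x,y)$. So the distances between terminals are unchanged. Attaching the original pendant trees to $G'$ gives the required network.
\end{proof}

\section{Discussion}\label{sec:disc}

Theorems~\ref{thm:main} and~\ref{thm:lower} show that, for typical networks, reconstructibility from shortest distances is governed by the number of reticulations relative to the square of the number of leaves. No bound on the level is needed. Theorems~\ref{thm:local} and~\ref{thm:main} also apply to any richer data, such as shortest and longest distances or multisets of distances.

A factor of order $\log\log n$ separates the two bounds, and we have not closed this gap. The proof of Lemma~\ref{lem:center} needs sets of order at least $\log k$, and we expect smaller sets of small diameter to arise by chance. Going further would then require comparing the spheres around many terminals at once. We believe that the obstruction in Section~\ref{sec:lower} gives the correct order.

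\begin{conjecture}
The conclusion of Theorem~\ref{thm:main} holds whenever $r=o(n^2\log\log n/\log^2n)$.
\end{conjecture}

Our proofs establish uniqueness, but they do not give an efficient algorithm, because the classes $Y(x,v)$ are defined from the network and not from its matrix. It would be valuable to know whether a typical network can be recovered in polynomial time throughout the range of Theorem~\ref{thm:main}. The constants in that theorem are also far from practical, and the uniform distribution is not intended as a model of evolution. Theorem~\ref{thm:local} and Lemma~\ref{lem:criterion} are deterministic, and can be tested against other models.

Finally, inequality~\eqref{eq:sphere} relies on unit edge lengths. Finding a substitute for it when edges have unknown weights is, in our view, the main step towards a weighted version of these results.

\appendix
\section{Proof of Lemma~\ref{lem:model}}

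A \emph{blueprint} consists of a pairing of $3k$ half-edges on $k$ labelled vertices, a forest of rooted binary trees whose leaf sets partition $\{1,\dots,n\}$, and an arrangement of these trees along the $m=3k/2$ sides. Let $W$ be the group of the $6^kk!$ permutations of half-edges that preserve their partition into vertices. The blueprints of a network $N\in\N(n,r)$ form one orbit of $W$, with stabilizer $\Aut N$.

Choose uniformly among the blueprints that give simple connected graphs. Then $N$ has probability proportional to $1/|\Aut N|$. Given the forest, with $\nu$ trees, the core is $G(k,\nu)$ conditioned on being simple and connected. We show that in this distribution $\nu$ is as claimed and $\mathbb E|\Aut N|\to1$. The uniform distribution on $\N(n,r)$ has density $|\Aut N|/\mathbb E|\Aut N|$ with respect to this one, so the lemma follows.

\paragraph{The number of terminals}
The number of blueprints with $j$ trees and a given pairing is
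\[
w_j=\frac{(2n-j-1)!}{2^{n-j}(n-j)!\,(j-1)!}\cdot m(m+1)\cdots(m+j-1),
\]
where the first factor is the standard count of forests. Hence
\[
\frac{w_{j+1}}{w_j}=\frac{m+j}{j}\cdot\frac{2(n-j)}{2n-j-1}\ge\Big(1+\frac mj\Big)\Big(1-\frac jn\Big).
\]
The probability that $\nu=j$ is proportional to $w_j$ times the probability that $G(k,j)$ is simple and connected. For $j\ge2$ the latter is bounded away from $0$, also when $k=2$. The ratio above is at least $1$ for $j\le\sqrt n$, so $\nu\to\infty$ in probability. It is at least $3$ for $j\le\min\{n,k\}/4$, so a.a.s.\ $\nu\ge\min\{n,k\}/8$ if $k\to\infty$. For constant $k$, this inequality follows from $\nu\to\infty$.

\paragraph{Automorphisms}
If $k$ is constant, then $|\Aut N|\le|W|$ is bounded. A.a.s.\ every side has at least two terminals, in which case $\Aut N$ is trivial.

Let $k\to\infty$. We adapt the count of \citet{Bol}. An automorphism fixing a ball of radius $j\ge1$ around a leaf pointwise has orbits of size at most $2$ on the next sphere. So every $g\in\Aut N$ has order a power of $2$. Regard $g\ne1$ as an element of $W$. Suppose that it has $t_2$ vertices in cycles of length $2$, has $t_4$ vertices in longer cycles, and swaps two half-edges at each of $f$ fixed vertices. Put $t=t_2+t_4$. At each of these $f$ vertices, two distinct neighbors in $N$ are interchanged. Terminals are fixed, so these neighbors are moved vertices of the generator. Hence $2f\le3t$ and $t\ge2$.

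Below, $C$ denotes an absolute constant that may change from line to line. Using $1/j!\le e^tt^{-j}$, the number of elements of $W$ with these parameters is at most
\[
C^t\,\frac{k^{t_2}}{(t_2/2)!}\,k^{t_4}\,\frac{k^f}{f!}\le C^tk^{t+f}\,t^{-t_2/2-f}.
\]
Such an element moves $3t+2f$ half-edges, in at most $\sigma=3t_2/2+3t_4/4+f\le3t$ cycles. An invariant pairing matches each of these cycles with itself or with another of the same length, in at most as many ways as its length. So there are at most $C^tt^{\sigma/2}$ invariant pairings of the moved half-edges. Each of them occurs with probability at most $(C/k)^{3t/2+f}$. The expected number of such elements preserving the random pairing is therefore at most
\[
C^tk^{-t/2}\,t^{t_2/4+3t_4/8}\le(Ck^{-1/8})^t .
\]
For each $t$ there are $O(t^2)$ choices of $(t_2,t_4,f)$, so the sum over $t\ge2$ is $o(1)$. Conditioning on being simple and connected multiplies this by at most a constant. Hence $\mathbb E|\Aut N|\to1$. \qed

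\end{document}
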